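# GLOBAL CONTROL OF CHAOS IN LASER SYSTEMS VIA VARIABLE COUPLING AND FEEDBACK TIME DELAY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study analytically lasers whose pump currents are coupled optoelectronically with a variable time delay. For two lasers we prove that some bounded delay law steers every solution to the steady state if and only if the static loop gain is less than one. Below this threshold every non-degenerate modulation of sufficient depth succeeds, whether it is sinusoidal, chaotic or combined, and whatever its frequency. Sufficiency extends to arbitrary laser networks. For wavelength chaos in a laser diode with a feedback loop we give, for every feedback strength, an explicit periodic delay under which every solution converges to a steady state.

## I INTRODUCTION

A signal that leaves a laser and returns to it, or reaches another laser, arrives after a finite time. Such delays are a classical source of optical chaos [1,2]. When a stable output is required this chaos has to be removed, and since [3,4] many methods have been developed for the purpose. Varying the delay itself is an attractive option, because it adds no force to the system and moves none of its steady states.

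Two lasers, each modulating the pump of the other, were studied in [5,6]. With a constant delay they begin to oscillate at very weak coupling, since the relaxation oscillations are only weakly damped. In [7] Shahverdiev showed numerically, for one parameter set, that sinusoidal, chaotic and combined modulations of the coupling delay convert their chaos to the steady state. For the wavelength chaos generator of [8] he reported success only with the combined modulation.

The existing theory of delay modulation rests mainly on a result of Michiels, Van Assche and Niculescu [9]. They related the stability of a linear system with a rapidly varying periodic delay to that of a system with a distributed delay, and distributed delays are known to favor steady states [10]. Delay modulation has since been applied to feedback control [11,12] and to amplitude death in coupled oscillators [13,14]. Effects of a finite modulation frequency were observed in [15], and quantitative bounds on the period were obtained for linear systems in [16]. For a nonlinear system such stability results describe a neighborhood of the steady state, so they do not say whether a chaotic attractor survives elsewhere. Global criteria for scalar equations with non-monotone feedback are available, but they restrict the feedback or the length of the delay [17,18], or add control terms [19].

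In this paper we prove global results for both systems of [7]. For the coupled lasers we find the exact range of couplings in which a variable delay can make the steady state globally attracting. We use large modulation depth in place of high frequency, so periodicity is not needed. We also give an explicit local criterion, which covers the sinusoidal delay simulated in [7]. For wavelength chaos we show that a periodic delay is enough, at any feedback strength and any minimal loop delay. We are not aware of earlier global results of this kind.

Section II describes the model and the class of modulations. Section III contains the results and their proofs, and Section IV the conclusions.

## II LASER MODEL AND DELAY-COUPLED LASERS

The scaled intensity $J$ and carrier number $D$ of a class B laser with pump $A>1$ obey [6,7]

$$\frac{dJ}{dt_1}=(D-1)J,\qquad \frac{dD}{dt_1}=\epsilon^2[A-(1+J)D].$$

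Put $b=\sqrt{A-1}$, $a=b+1/b$, $J=b^2(1+y)$, $D=1+\epsilon bx$ and $t=\epsilon bt_1$. A network of $N$ pump-coupled lasers is then described by

$$\dot y_i=x_i(1+y_i),\qquad \dot x_i=-y_i-\epsilon x_i(a_i+b_iy_i)+u_i, \tag{1}$$

$$u_i(t)=-\sum_j c_{ij}\,y_j(t-\tau_{ij}(t)). \tag{2}$$

The matrix $C=(c_{ij})$ may have entries of either sign. We denote by $\rho$ the spectral radius of $|C|=(|c_{ij}|)$. The pair studied in [7] has $c_{12}=\epsilon K_2$, $c_{21}=\epsilon K_1$ and $c_{11}=c_{22}=0$, so that $\rho=\epsilon\sqrt{K_1K_2}$.

The derivation gives $a>b$. The simulations in [7] use $a=2$, $b=2.33$, and we therefore treat arbitrary $a_i,b_i>0$ as well. We write

$$\beta=\epsilon b,\qquad \delta=\epsilon(a-b),\qquad \Omega=\{(x,y):\ 1+y>0,\ 1+\beta x>0\},$$

omitting the index when a single laser is considered. In $\Omega$ both the intensity and the carrier number are positive.

The delays have the form

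$$\tau_{ij}(t)=\tau^0_{ij}+\Delta\,s_{ij}(t),\qquad \tau^0_{ij}\ge0,\quad 0\le s_{ij}\le1, \tag{3}$$

where $\Delta$ is the modulation depth. Let $\tau_m=\max\tau^0_{ij}+\Delta$. Initial data are continuous on $[-\tau_m,0]$, with $y_i(0)>-1$. Then $y_i>-1$ at all later times. For convenience we set $y_i=0$ for $t<-\tau_m$.

We call a waveform $s$ *non-degenerate* if it is Lipschitz, $\dot s$ has total variation at most some $V$ on every unit interval, and

$$\mu(\eta):=\sup_{t\ge0}\ \operatorname{meas}\{t'\in[t,t+1]:|\dot s(t')|\le\eta\}\to0\quad(\eta\to0). \tag{4}$$

Sinusoidal and triangular waves of any frequency are non-degenerate.

The chaotic waveforms of [7] are generated by the wavelength equation [8]

$$\dot\lambda=-\alpha\lambda+m\sin^2(\lambda(t-\tau)-\Phi_0). \tag{5}$$

Let $\lambda$ be a solution with constant $\tau$ that is bounded on the whole real line, for example a trajectory on an attractor. After an affine rescaling into $[0,1]$:

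- $\lambda(t)$ is non-degenerate if its $\omega$-limit set contains no equilibrium;
- $\lambda(t)\sin\omega t$ is non-degenerate whenever $m\sin\Phi_0\ne0$ and $\omega>0$.

Indeed, all derivatives of $\lambda$ are bounded. If (4) fails, a sequence of translates of the waveform converges in $C^1_{\rm loc}$ to a function whose derivative vanishes on a set of positive measure. Solutions of (5) that are bounded on the real line are analytic [20], so this limit is constant. In the first case we obtain an equilibrium in the limit set. In the second case the constant must be zero, so $\lambda\equiv0$ would solve (5). Both are excluded.

## III ANALYTICAL RESULTS AND DISCUSSION

We begin with the *variable coupling time delay*.

**Theorem 1.** *Let $\rho<1$ and let the waveforms $s_{ij}$ be non-degenerate.*

*(i) Suppose $a_i>b_i$ for all $i$. There is $\Delta_0$ such that for every $\Delta\ge\Delta_0$ the steady state $x=y=0$ of (1)–(3) is uniformly exponentially stable, and every solution converges to it.*

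*(ii) Let $a_i,b_i>0$ be arbitrary. Given compact sets $\Gamma_i\subset\Omega_i$ and $E>0$, there is $\Delta_1$ such that for every $\Delta\ge\Delta_1$ the steady state is uniformly exponentially stable and attracts every solution with*

$$(x_i,y_i)(0)\in\Gamma_i,\qquad |y_i(t')|\le E,\qquad \Big|\int_{t'}^{t''}y_i\,dt\Big|\le E\quad\text{for all } t',t''\le0. \tag{6}$$

*Neither $\Delta_0$ nor $\Delta_1$ depends on the minimal delays $\tau^0_{ij}$.*

The mechanism is as follows. A deeply modulated link transmits, in effect, only a running mean of the intensity. A laser responds to the mean of its pump with gain one, however sharp its resonance is. Three lemmas make this precise. For $L\ge1$ we put

$$\bar y(t)=\frac1L\int_{t-L}^t y\,dt',\qquad H=\tau_m+L+1 .$$

**Lemma 1.** *There is $\Delta_*(L)$, depending only on $L$ and the waveforms, such that for $\Delta\ge\Delta_*(L)$ one can write $u_i=p_i+\dot q_i$ along any solution, with $p_i,\dot q_i$ continuous, $q_i(0)=0$ and*

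$$|p_i(t)|+|q_i(t)|\le\sum_j|c_{ij}|\Big(\sup_{[t-H,t]}|\bar y_j|+\frac1L\sup_{[t-H,t]}|y_j|\Big). \tag{7}$$

*Proof.* Consider one link. Let $\varphi(t)=t-\tau(t)$ and $h(t)=\int_0^L(1-r/L)y(t-r)\,dr$. Then $\dot h=y-\bar y$, so

$$y(\varphi)=\bar y(\varphi)+e,\qquad e=\dot h(\varphi).$$

Fix $t\ge0$ and an interval $I\subset[t-1,t]\cap[0,\infty)$, and put $Y=\sup_{[t-H,t]}|y|$. On $I$ we have $|e|\le2Y$ and $|h(\varphi)|\le LY/2$.

We integrate by parts, as in van der Corput's estimate of oscillatory integrals. Let $\Delta\ge1$, $\kappa=\Delta^{2/3}$ and $\psi(v)=v/\max(v^2,\kappa^2)$. Then $|\psi|\le1/\kappa$, and $\psi$ has Lipschitz constant $1/\kappa^2$. Almost everywhere,

$$e=[1-\dot\varphi\,\psi(\dot\varphi)]\,e+\psi(\dot\varphi)\frac{d}{dt}h(\varphi).$$

The bracket lies in $[0,1]$. Since $\dot\varphi=1-\Delta\dot s$, it vanishes unless $|\dot s|\le2\Delta^{-1/3}$. The variation of $\psi(\dot\varphi)$ on $I$ is at most $\Delta V/\kappa^2$. Therefore

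$$\Big|\int_Ie\,dt'\Big|\le Y\Big[2\mu(2\Delta^{-1/3})+L\Delta^{-2/3}+\tfrac12LV\Delta^{-1/3}\Big].$$

By (4), this is at most $Y/(2L)$ for all large $\Delta$.

Set $e=0$ for $t<0$ and define

$$p=\bar y(\varphi)+\int_{t-1}^te\,dt',\qquad q=\int_0^1\Big(\int_{t-r}^te\,dt'\Big)dr.$$

Then $y(\varphi)=p+\dot q$. Summing over the links with the weights $-c_{ij}$ gives (7). ∎

As is usual in averaging, we substitute $\xi=x-q$. For one laser, $X=(\xi,y)$ satisfies

$$\dot\xi=p-y-\epsilon(\xi+q)(a+by),\qquad \dot y=(\xi+q)(1+y). \tag{8}$$

These equations imply the exact balance law

$$\dot W=p-y,\qquad W=\xi+\beta y+\delta\ln(1+y). \tag{9}$$

It is the analogue of Volterra's law of averages in population dynamics [21].

Let $\mathcal B$ be the basin of attraction of the origin for the solitary laser, $p=q=0$. The origin is linearly stable. The function

$$\beta^{-2}[\beta x-\ln(1+\beta x)]+y-\ln(1+y)$$

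has compact sublevel sets in $\Omega$, and its time derivative is $-\epsilon ax^2/(1+\beta x)$. LaSalle's principle gives $\Omega\subset\mathcal B$. If $a>b$, the energy $x^2/2+y-\ln(1+y)$ has derivative $-\epsilon x^2(a+by)\le-\delta x^2$, so $\mathcal B$ is the whole half-plane $y>-1$.

**Lemma 2.** *For every compact $\Gamma\subset\mathcal B$ there are $d_0,\gamma_0>0$ and $G_0\ge1$ with the following property. If $X$ solves (8), $X(0)\in\Gamma$, and $p,q$ are any continuous functions with $|p|+|q|\le d_0$ on $[0,t]$, then*

$$|X(t)|+|W(t)|\le G_0\Big[e^{-\gamma_0t}|X(0)|+\sup_{0\le t'\le t}e^{-\gamma_0(t-t')}(|p|+|q|)(t')\Big]. \tag{10}$$

*Proof.* Enlarge $\Gamma$ to contain a disc $|X|\le r_0$. Let $\Phi_t$ be the unforced flow. Attraction is uniform on $\Gamma$ and exponential near the origin. Hence there is $T_0$ with $|\Phi_{T_0}X|\le\frac12\min(|X|,r_0)$ on $\Gamma$, and $|\Phi_tX|\le{\rm const}\,|X|$ for $t\le T_0$.

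For small $d_0$, Gronwall's inequality keeps the forced solution in a fixed compact subset of $y>-1$ for $t\le T_0$, and gives

$$|X(t)-\Phi_tX(0)|\le{\rm const}\,\sup_{[0,t]}(|p|+|q|).$$

Decreasing $d_0$, we obtain $X(T_0)\in\Gamma$, so the estimate can be iterated. This bounds $X$ as in (10), with $\gamma_0=(\ln2)/T_0$. On the same compact set $|W|\le{\rm const}\,|X|$. ∎

The last lemma is a small-gain argument of the kind used for networks in [22]. Since $\rho<1$, the vector $v=\sum_{n\ge0}|C|^n(1,\dots,1)^T$ satisfies $v_i\ge1$ and $\sum_j|c_{ij}|v_j\le rv_i$ for some $r<1$. Fix $\theta\in(1,2)$ with $\theta^3r<1$.

**Lemma 3.** *Let $L\ge2G/(\theta-1)$, and let finite non-negative numbers satisfy*

$$B_i\le G(R+S_i),\qquad M_i\le\theta S_i+\frac GL(R+S_i),\qquad S_i\le\theta\sum_j|c_{ij}|\Big(M_j+\frac{B_j}L\Big). \tag{11}$$

*Then $S_i\le G_*R/L$, where $G_*=2G\max_iv_i/(1-\theta^3r)$.*

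*Proof.* For $S=\max S_i/v_i$ we have

$$S\le\theta r\,[\theta S+2G(R+S)/L]\le\theta^3rS+2GR/L,$$

because $2\theta-1\le\theta^2$ and $\theta r<1$. ∎

Below, $B_i$, $M_i$ and $S_i$ measure $|y_i|$, $|\bar y_i|$ and $|p_i|+|q_i|$, respectively. We use three measures in turn: a weighted supremum, a supremum and an upper limit. In each case the third inequality of (11) follows from (7). What has to be checked is that the first two hold with $G$ independent of $L$, $\Delta$ and the solution.

*Proof of Theorem 1(ii).* We may assume that each $\Gamma_i$ contains a disc around the origin. Take the constants of Lemma 2 common to all lasers. Let $R$ be the least common bound for $|X_i(0)|$ and for the quantities bounded by $E$ in (6). Then $R\le R_0$, where $R_0$ depends only on the $\Gamma_i$ and $E$.

Choose $\gamma\in(0,\gamma_0]$ with $e^{\gamma H}\le\theta$. Measure each function by its supremum over $t\le t_1$ with the weight $e^{\gamma t}$.

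Suppose $|p_i|+|q_i|\le d_0$ on $[0,t_1]$. Then (10) gives $B_i\le G_0(R+S_i)$. For $t\ge0$ and $t_-=\max(0,t-L)$, Eqs. (6) and (9) give

$$L|\bar y(t)|\le R\,\mathbf 1_{\{t<L\}}+\int_{t_-}^t|p|\,dt'+|W(t)|+|W(t_-)|,$$

while $|\bar y|\le R/L$ for $t\le0$. Thus (11) holds with $G=6G_0$. For $t_1=0$ it holds without the assumption on $p_i,q_i$.

Fix $L$ as in Lemma 3 and so large that $G_*R_0/L<d_0$, and put $\Delta_1=\Delta_*(L)$. By Lemma 3 and continuity, $|p_i|+|q_i|$ never reaches $d_0$. The estimates therefore hold for all time, and $|x_i|+|y_i|\le{\rm const}\,Re^{-\gamma t}$.

Finally, $R$ is at most $1+\tau_m$ times the supremum norm of the initial data, and the assumptions on the waveforms are preserved by forward time shifts. The exponential stability is therefore uniform. ∎

*Proof of Theorem 1(i).* Now $\delta>0$.

*Step 1: one laser under a large input.* Write the first equation of (8) as

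$$\dot\xi=1+p-\delta(\xi+q)-(1+y)[1+\beta(\xi+q)].$$

Suppose $|p|+|q|\le S$, and put $\Xi=S+1/\beta+(1+S)/\delta$. For $|\xi|>\Xi$ the square bracket has the sign of $\xi$, so $d|\xi|/dt\le-\delta(|\xi|-\Xi)$. Moreover, $U=\xi+\beta y$ satisfies the stable linear equation

$$\dot U=-(U-\xi)/\beta+p-\delta(\xi+q).$$

Let $Z$ measure $\max(|\xi|,|y|)$. We obtain

$$Z\le G_1(1+|X(0)|+S)\ \text{ for suprema over }[0,t_1],\qquad Z\le G_1(1+S)\ \text{ for upper limits}, \tag{12}$$

where $G_1$ depends only on $\beta$ and $\delta$.

Next, on any interval $[t',t'']\subset[0,\infty)$ where the bounds $S$ and $Z$ hold,

$$\int_{t'}^{t''}y\,dt\le S(t''-t')+(2+\beta+\delta)Z. \tag{13}$$

This is trivial if $y<0$ throughout. Otherwise integrate (9) from $t'$ to the last time $t^*\le t''$ at which $y\ge0$. We have $W(t')\le(1+\beta+\delta)Z$ and $W(t^*)\ge-Z$, and the remaining part of the integral is non-positive.

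*Step 2: all solutions are bounded.* Use suprema over $t\le t_1$, for any $t_1$ in the interval of existence. Put

$$R=L\Big(1+\max_i|X_i(0)|+\max_i\sup_{t\le0}|y_i|\Big).$$

The first inequality of (11) follows from (12). For the second, $\bar y_i\ge-R/L$ because $y_i>-1$ for $t\ge0$, and (13) supplies the upper bound. The resulting $G$ depends only on the laser parameters. For $L$ as in Lemma 3 and $\Delta\ge\Delta_*(L)$, the $S_i$ are thus bounded independently of $t_1$. By (12), the solution exists for all $t\ge0$ and is bounded.

*Step 3: convergence.* Now use upper limits as $t\to\infty$, which are finite by Step 2. We verify (11) with $R=0$. First we show that a laser with $S<1$ cannot stay switched off:

$$\liminf W\ge\delta\ln(1-S)-(1+\beta)Z. \tag{14}$$

Take $S<S'<S''<1$ and $Z'>Z$. At large times, the inequality $W<\delta\ln(1-S'')-(1+\beta)Z'$ forces $y<-S''$, and then $\dot W\ge S''-S'>0$ by (9). So $W$ eventually stays at or above this level, which proves (14).

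If $S\le1/2$, Eqs. (12) and (14) show that $X$ eventually stays in a compact set $\Gamma_0\subset\{y>-1\}=\mathcal B$ that depends only on the laser parameters. Let $d_0\le1/2$ and $G_0$ be the constants of Lemma 2 for $\Gamma_0$. If $S<d_0$, that lemma, applied from a late initial time, gives $Z\le G_0S$. If $S\ge d_0$, Eq. (12) gives $Z\le G_1(1+1/d_0)S$. In both cases

$$B\le Z\le G_2S,$$

with $G_2$ depending only on the laser parameters.

By (13), $\limsup\bar y\le S+(2+\beta+\delta)G_2S/L$. For the lower bound there are two cases. If $\theta S\ge1$, then $\liminf\bar y\ge-1\ge-\theta S$. If $\theta S<1$, then $-\ln(1-S)\le S/(1-S)\le\theta S/(\theta-1)$, and (9) and (14) give

$$\liminf\bar y\ge-S-\frac SL\Big[(2+2\beta+\delta)G_2+\frac{\delta\theta}{\theta-1}\Big].$$

Hence (11) holds with $R=0$ and with $G$ depending only on $\theta$ and the laser parameters.

Choose $L$ large enough for both applications of Lemma 3, and take $\Delta_0\ge\Delta_*(L)$. Then every $S_i$ vanishes, so $\xi_i$, $y_i$ and $q_i$ tend to zero. After increasing $\Delta_0$ if necessary, part (ii) supplies the exponential stability. ∎

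Part (ii) describes the switching on of the control in a chaotic state. Suppose that for $t\le0$ the lasers run with constant delays in any regime that stays in compact sets $\Gamma_i\subset\Omega_i$. Integrating (9) with $q=0$ and $p=u$ shows that $({\rm Id}+C)\int_{t'}^{t''}y\,dt$ is bounded independently of $t'$ and $t''$. The matrix ${\rm Id}+C$ is invertible because $\rho<1$. Hence (6) holds with $E$ independent of $\Delta$, and every sufficiently deep non-degenerate modulation converts this regime to the steady state.

For $a<b$ some restriction on the initial data is unavoidable. As long as all lasers have $0<1+y\le|\delta|/(2\beta)$ and $x<0$, Eq. (1) gives $\dot x_i\le1+\sum_j|c_{ij}|+|\delta|x_i/2$. Data with sufficiently negative $x_i$, that is, with negative carrier numbers, therefore escape to infinity under any delay law.

For the pair of lasers the condition $\rho<1$ cannot be improved.

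**Theorem 2.** *Consider two cross-coupled lasers with $K_1,K_2>0$ and $a_i>b_i$. Bounded continuous delays $\tau_{12}(t),\tau_{21}(t)\ge0$ under which every solution converges to $x=y=0$ exist if and only if*

$$\epsilon^2K_1K_2<1. \tag{15}$$

*Proof.* Sufficiency is Theorem 1(i). For necessity put $c_i=\epsilon K_i$.

If $c_1c_2=1$, the line $x=0$, $y_2=-c_1y_1$ consists of equilibria.

If $c_1c_2>1$, consider the equilibrium in which the first laser is off:

$$y_1=-1,\qquad x_1=x_*=(1-c_1c_2)/\delta_1<0,\qquad y_2=c_1,\qquad x_2=0.$$

Its linearization is a cascade of three blocks. The perturbation of $y_1$ decays as $e^{x_*t}$. It drives the second laser, a linear oscillator with stiffness $1+c_1$ and damping $\epsilon(a_2+b_2c_1)$. These two drive the perturbation of $x_1$, which has decay rate $\delta_1$. Delays occur only between the blocks, so this equilibrium is uniformly exponentially stable for any bounded delays. It attracts nearby solutions with $y_1>-1$, and these do not converge to the origin. ∎

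Let us compare (15) with the case of a constant delay $\tau$. Take identical lasers and put

$$c=\epsilon\sqrt{K_1K_2},\qquad \chi(\Lambda)=\Lambda^2+\epsilon a\Lambda+1.$$

The characteristic equation is $\chi(\Lambda)=\pm ce^{-\Lambda\tau}$ [6]. Substitute $\Lambda=i+\zeta/\tau$. Since $|\chi(i)|=\epsilon a$, Rouché's theorem gives a root with ${\rm Re}\,\zeta\to\ln(c/\epsilon a)$ as $\tau\to\infty$. Every sufficiently long constant delay therefore destabilizes the steady state once $\sqrt{K_1K_2}>a$. Modulation gives stability up to $\sqrt{K_1K_2}=1/\epsilon$. For $a=2$ and $\epsilon^2=0.001$ these two values are $2$ and $31.6$, while the simulations of [7] are at $4$.

Theorem 1 does not supply a practical value of the depth. For local stability under a sinusoidal delay there is an explicit test. We write $\mathcal J_n$ for the Bessel functions.

**Theorem 3.** *Let two identical lasers be coupled with the delay $\tau(t)=\tau+\tau_a\sin\omega t$, where $\tau\ge\tau_a$. Put $g_k=c/|\chi(i\nu+ik\omega)|$. The steady state is exponentially stable if*

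$$\sum_{n,k\in\mathbb Z}g_ng_k\,\mathcal J_{n-k}^2\big(\tau_a(\nu+k\omega)\big)<1\qquad\text{for }0\le\nu\le\omega/2. \tag{16}$$

*This holds for the values of [7], namely $\epsilon^2=0.001$, $a=2$, $K_1=K_2=4$, $\tau_a=20$ and $\omega=1$, with any $b$ and any mean delay $\tau\ge20$.*

*Proof.* In the linearized system, $Y=\sqrt{K_1}\,y_1\pm\sqrt{K_2}\,y_2$ obeys $\chi(d/dt)Y=\mp cY(t-\tau(t))$. By Floquet theory [23, Ch. 8], exponential stability can fail only if there is a nonzero solution $\sum_kY_ke^{(\Lambda+ik\omega)t}$ with ${\rm Re}\,\Lambda\ge0$. Such a solution is smooth. With $\chi_k=\chi(\Lambda+ik\omega)$, its coefficients satisfy

$$\chi_nY_n=\mp c\sum_km_{nk}Y_k,\qquad m_{nk}=\frac1{2\pi}\int_0^{2\pi}e^{-(\Lambda+ik\omega)(\tau+\tau_a\sin\phi)-i(n-k)\phi}\,d\phi.$$

The Cauchy–Schwarz inequality, applied to $\sum_n|\chi_n||Y_n|^2$, gives

$$1\le Q(\Lambda):=c^2\sum_{n,k}\Big|\frac{m_{nk}^2}{\chi_n\chi_k}\Big|.$$

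For ${\rm Re}\,\Lambda\ge0$ we have $|m_{nk}|\le1$ and $\chi_k\neq0$, so the series converges locally uniformly. Thus $Q$ is continuous and subharmonic. It has period $i\omega$ and tends to zero as ${\rm Re}\,\Lambda\to\infty$, so its maximum lies on the imaginary axis. There $Q(i\nu)$ is even in $\nu$ and equals the left side of (16). This contradicts (16) and proves the criterion.

For the stated parameters we use the standard bounds [24]

$$\sum_n\mathcal J_n^2=1,\qquad \mathcal J_1^2<0.339,\qquad \mathcal J_n^2(x)\le\frac{2}{\pi\sqrt{x^2-n^2}}\quad(x>|n|).$$

For $|n|\le1$ and $k\neq0$, the Bessel factor in (16) is at most $j=(2/\pi)[400(1-\nu)^2-4]^{-1/2}$. Put $P=g_1+g_{-1}$, $g_*=\max_{|k|\ge2}g_k$ and $\Sigma=\sum_{|k|\ge2}g_k$. Separating $k=0$ from $k\ne0$, we find

$$Q(i\nu)\le(P+\Sigma)[(P+g_0)j+g_*]+g_0[0.339P+\max(g_0,g_*)].$$

Here $c<0.1265$ and $g_k\le c/|(\nu+k)^2-1|$. Also $g_k\le2/\sqrt{0.999}$, since $|\chi|^2\ge\epsilon^2a^2(1-\epsilon^2a^2/4)$ on the imaginary axis. A telescoping sum gives $\Sigma\le c\,[1/(1-\nu^2)+2/(4-\nu^2)]$. These inequalities yield the following upper bounds.

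| range of $\nu$ | $P$ | $g_0$ | $g_*$ | $\Sigma$ | $j$ | $Q$ |
|---|---|---|---|---|---|---|
| $[0,\,0.05]$ | 4.003 | 0.127 | 0.046 | 0.191 | 0.034 | 0.98 |
| $[0.05,\,0.5]$ | 2.54 | 0.169 | 0.102 | 0.237 | 0.065 | 0.95 |

In both ranges $Q<1$. ∎

We now turn to the *variable feedback time delay* in the wavelength equation (5). With time measured in units of $1/\alpha$, it has the form

$$\dot z=-z+F\big(z(t-\tau(t))\big). \tag{17}$$

Here $F(z)=(m/\alpha)\sin^2(z-\Phi_0)$ has Lipschitz constant $\ell=m/\alpha$. The one successful law in [7] was $\tau(t)=3+2\lambda(t)\sin10t$. This delay is negative whenever $\lambda\sin10t<-3/2$, and for the parameters used there Eq. (5) confines $\lambda$ only to $[0,16]$. The delay below is periodic and never falls under a prescribed value $\tau_0\ge0$.

**Theorem 4.** *Let $F$ be any bounded $C^1$ function with $|F'|\le\ell$ and isolated fixed points. Let $\tau(t)=\tau_0+\Delta s(t)$, where $s$ is the symmetric triangular wave between $0$ and $1$ with period $T\le\Delta/2$. Suppose that*

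$$\Delta>2\ell(1+\tau_0)+\frac{\ell(2\ell+3)}{12}\,T(\Delta+6). \tag{18}$$

*Then every solution of (17) converges to a fixed point of $F$, and every fixed point with $F'<1$ is exponentially stable. A fixed point with $F'>1$ is unstable under every bounded non-negative delay law.*

*Proof.* Solutions are bounded because $F$ is bounded. Put

$$g=F(z),\qquad w(t)=\frac1\Delta\int_{t-\Delta}^tg\,dt',\qquad f=F(w),\qquad d=g-f.$$

Then $|d|\le\ell|z-w|$ and $|\dot f|\le\ell|\dot w|$. Let $\|\cdot\|$ be the $L^2$ norm on $[t_0,t_1]$, where $t_0=3(\tau_0+\Delta)$, and let $O(1)$ denote terms bounded independently of $t_1$. A bounded time shift changes the norm of a bounded function by $O(1)$.

*Step 1: dissipation.* We use an energy identity of the kind known for Volterra equations with monotone kernels [25]; compare also the Cooke–Yorke equation [26]. With $g_\Delta(t)=g(t-\Delta)$ we have $\Delta\dot w=g-g_\Delta$, and hence

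$$g\dot w=\frac\Delta2\dot w^2+\frac{g^2-g_\Delta^2}{2\Delta}.$$

The last term integrates to $O(1)$. So does $f\dot w$, which is the derivative of a bounded function. Thus $\frac\Delta2\|\dot w\|^2\le\|d\|\,\|\dot w\|+O(1)$, and

$$\|\dot w\|\le\frac2\Delta\|d\|+O(1). \tag{19}$$

*Step 2: an exact form of the modulated term.* For $0\le\sigma\le1$ and a function $h$, define

$$\Psi_h(t,\sigma)=\int_0^\Delta k_\sigma(r)\,h(t-\tau_0-r)\,dr,\qquad k_\sigma(r)=\mathbf 1_{\{r<\sigma\Delta\}}-\sigma.$$

This vanishes at $\sigma=0$ and $\sigma=1$, and

$$\partial_\sigma\Psi_g=\Delta\,[g(t-\tau_0-\sigma\Delta)-w(t-\tau_0)],$$

$$\partial_t\Psi_h=(1-\sigma)h(t-\tau_0)+\sigma h(t-\tau_0-\Delta)-h(t-\tau_0-\sigma\Delta). \tag{20}$$

From now on $\Psi_h$ and its partial derivatives are evaluated at $\sigma=s(t)$. Put $q=\Psi_g/(\Delta\dot s)$ and $e=\partial_t\Psi_g/(\Delta\dot s)$, where $\dot s=\pm2/T$. The function $q$ is continuous, since it vanishes at the turning points of $s$. Between them,

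$$g(t-\tau(t))=w(t-\tau_0)+\dot q-e. \tag{21}$$

*Step 3: bounds on $q$ and $e$.* All norm inequalities in this step hold up to $O(1)$.

Since $\int k_\sigma^2\,dr\le\Delta/4$, the Cauchy–Schwarz inequality gives $\|\Psi_h\|\le\frac\Delta2\|h\|$. We apply this to $\Psi_d$ and to $\partial_t\Psi_f=\Psi_{\dot f}$.

The primitive $\int_0^rk_\sigma$ lies between $0$ and $r(\Delta-r)/\Delta$. Integration by parts and Young's inequality therefore give $\|\Psi_f\|\le\frac{\Delta^2}6\|\dot f\|$.

It remains to bound $\partial_t\Psi_d$. The first two terms of (20) together have norm at most $\sqrt2\|d\|$. For the third, put $n=2\Delta/T\ge4$. The map $t\mapsto t-\tau(t)$ is linear on each half-period, with slope at least $n-1$ in absolute value. The preimages of a point lie in an interval of length $\Delta$, so there are at most $n+2$ of them. As $(n+2)/(n-1)\le2$, the third term also has norm at most $\sqrt2\|d\|$. Hence $\|\partial_t\Psi_d\|\le3\|d\|$.

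Adding the four bounds and multiplying by $T/(2\Delta)$, we obtain

$$\|q\|+\|e\|\le\frac{T(\Delta+6)}{4\Delta}\|d\|+\frac{\ell T(\Delta+3)}{12}\|\dot w\|+O(1). \tag{22}$$

*Step 4: convergence.* By (17) and (21), the function $\zeta(t)=z(t)-w(t-\tau_0)$ satisfies

$$\dot\zeta+\zeta=-\dot w(t-\tau_0)+\dot q-e.$$

The causal filters $1/(1+i\nu)$ and $i\nu/(1+i\nu)$ have $L^2$ gain one. Also $\|w-w(\cdot-\tau_0)\|\le\tau_0\|\dot w\|+O(1)$. Consequently

$$\|z-w\|\le(1+\tau_0)\|\dot w\|+\|q\|+\|e\|+O(1). \tag{23}$$

Combining (19), (22) and (23) with $|d|\le\ell|z-w|$ gives

$$\|d\|\le\frac1\Delta\Big[2\ell(1+\tau_0)+\frac{\ell T(\Delta+6)}4+\frac{\ell^2T(\Delta+3)}6\Big]\|d\|+O(1).$$

By (18) the coefficient is less than one. Hence $d$, $\dot w$ and $z-w$ are square integrable on $[t_0,\infty)$. They are Lipschitz, so they tend to zero.

It follows that $z(t-r)-z(t)\to0$ uniformly for $0\le r\le\Delta$. Therefore $w-F(z)\to0$, and so $z-F(z)\to0$. The limit points of $z$ form a connected set of fixed points, which must be a single point.

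*Step 5: stability.* Let $F'(z_*)<1$ at a fixed point $z_*$. Consider $\dot z=-z+kz(t-\tau(t))$ for $k$ between $0$ and $F'(z_*)$. Steps 1–4 apply to every bounded solution of this equation and show that it tends to zero. So no Floquet multiplier lies on the unit circle. The monodromy operator has a compact power and depends continuously on $k$, so its spectral radius is continuous in $k$. The radius is less than one at $k=0$, and hence also at $k=F'(z_*)$.

Finally let $F'(z_*)>1$, with any bounded non-negative delay. On some interval $(z_*,z_*+\eta]$, $F$ is increasing and $F(z)>z$. A solution with constant initial value $z_1$ in this interval stays at or above $z_1$ as long as it does not exceed $z_*+\eta$. If it never exceeded that level, its lower limit $z_-$ would satisfy $z_-\ge F(z_-)$, which is impossible. ∎

Condition (18) can be met for every $\ell$ and $\tau_0$: take $T<12/[\ell(2\ell+3)]$ and then $\Delta$ large. For the values $\alpha=1$, $m=16$ of [7], with $\tau_0=3$, the choice $T=0.01$, $\Delta=250$ works for every phase $\Phi_0$, since the right side of (18) is then below $248$. When $F$ has several fixed points, the limit necessarily depends on the initial data.

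The factor $2$ in (18) is optimal for the limiting equation $\dot z=-z+w(t-\tau_0)$, which corresponds to $T\to0$. Let $F(z)=-\ell z$ near the origin. Small multiples of $\sin\nu t$ solve that equation when

$$\nu(\tau_0+\Delta/2)+\arctan\nu=\pi,\qquad \ell\sin(\nu\Delta/2)=(\nu\Delta/2)\sqrt{1+\nu^2}.$$

As $\Delta\to\infty$ these relations give $\nu\sim2\pi/\Delta$ and $\Delta\sim2\ell(1+\tau_0)$.

The modulations used here have $|\dot\tau|>1$ for most of the time, as do the sinusoidal ones of [7]. They would be realized by reading a stored electronic signal at a moving address.

## IV CONCLUSIONS

We have proved that a variable coupling time delay can remove chaos, and every other persistent oscillation, from optoelectronically coupled lasers. For two lasers obeying the physical relation $a>b$, convergence of all solutions to the steady state can be achieved exactly when $\epsilon^2K_1K_2<1$. It is then achieved by every non-degenerate waveform of sufficient depth. The condition $\rho<1$ is sufficient on any network. For general $a$ and $b$ the same condition allows control of every constant-delay regime that stays in a compact part of the physical phase space.

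The depth required for these global statements depends on the waveform, and we have not evaluated it numerically. For the particular sinusoidal delay of [7], what we have proved is local exponential stability.

For wavelength chaos the condition is explicit. A triangular modulation satisfying (18) makes every solution converge, and it stabilizes every steady state with $F'<1$. No chaotic component of the delay is needed.
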